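\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathscr{C}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\Ver}{\mathsf{Ver}_p^{\mathrm{ind}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\co}{co}

\numberwithin{equation}{section}

\title[Smoothness of Hopf algebras via the generic torsor]
{Smoothness of commutative Hopf algebras via the generic torsor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Egami, Masuoka and Suzuki proved that a commutative Hopf algebra $H$ over a field, finitely generated or not, is formally smooth if and only if it is geometrically reduced. We give a short proof, which is the same in all characteristics. The generic torsor of $H$ provides a field extension $L/E$ such that $L\otimes_EL$ is a localization of $L\otimes H$, and the theorem becomes the classical fact that a field extension is formally smooth if and only if it is separable. The equivalence with equivariant smoothness, in any semisimple abelian symmetric monoidal category, is obtained by translating by the universal point. We also deduce their lifting theorem for nil ideals.
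\end{abstract}

\maketitle

\section{Introduction: background and main theorems}

The paper \cite{EMS} of Egami, Masuoka and Suzuki has three main theorems. We state them below and prove them in their original generality. The chief simplification concerns the first two; the third is an application of the first. Algebras and Hopf algebras are commutative, and no finiteness is assumed.

\subsection{Ordinary Hopf algebras}\label{S1.1}
Fix a field $k$. An algebra $D$ is called \emph{smooth} if every algebra map $D\to R/I$, where $I$ is a nilpotent ideal of an algebra $R$, lifts to an algebra map $D\to R$. For a Hopf algebra $Q$, the same definition in the category of right $Q$-comodule algebras gives the notion of being \emph{$Q$-smooth}. In both cases it is enough to consider ideals with $I^2=0$.

If $D$ has an augmentation with kernel $D^+$, the product induces a map
\[
\mu_D : S^2_D(D^+)\to D^+
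\]
on the symmetric square of the $D$-module $D^+$. The conditions to be compared, for a Hopf algebra $H$ augmented by its counit, are:
\begin{itemize}
\item[(a)] $H$ is smooth;
\item[(b)] $H$ is $H$-smooth;
\item[(c)] $H$ is $Q$-smooth whenever $Q$ is a quotient Hopf algebra over which $H$ is \emph{coflat}, meaning that the cotensor functor $H\,\square_Q-$ is exact;
\item[(d)] $\mu_H$ is injective;
\item[(e)] $H$ is geometrically reduced, that is, $\overline{k}\otimes H$ is reduced;
\item[(f)] (for $\operatorname{char}k=p>0$) the Frobenius map $F_H:k^{1/p}\otimes H\to H$, $c\otimes h\mapsto c^ph^p$, is injective.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2]{EMS}}]\label{T1}
Let $H$ be a Hopf algebra over $k$.
\begin{itemize}
\item[(1)] In characteristic zero, all of (a)--(e) hold.
\item[(2)] In positive characteristic, (a)--(f) are equivalent.
\end{itemize}
\end{theorem}

In characteristic zero, (e) is Cartier's theorem. In positive characteristic, Takeuchi \cite[Proposition 1.9]{T} had shown (f)$\Rightarrow$(a)$\Rightarrow$(d), and the difficult point is that smoothness forces reducedness. For algebras without a Hopf structure this is false, by an example of Gabber \cite[Proposition 0.2]{Bh}.

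The proof in \cite{EMS} passes to Hopf subalgebras of finite type by showing that restriction on symmetric Hochschild cohomology is surjective. That step uses Andr\'e--Quillen cohomology, Avramov's results on complete intersections \cite{Av}, and the structure theorem for non-reduced algebraic groups \cite[III, \S3, 6.4]{DG}. Our proof, in Section \ref{Sec3}, bypasses the surjectivity statement and needs none of these tools. Nor does it assume the finite-type case, the results of Cartier and Takeuchi, or faithful flatness over Hopf subalgebras. It quotes only two textbook facts on field extensions, (F1) and (F2) below.

\subsection{Hopf algebras in categories}\label{S1.2}
Let $\C$ be a semisimple abelian symmetric monoidal category whose tensor product is bi-additive. Conditions (a)--(d) keep their meaning for Hopf algebras in $\C$, with ``injective'' read as ``monic''.

\begin{theorem}[{\cite[Theorem 1.3]{EMS}}]\label{T2}
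Conditions (a)--(d) are equivalent for every Hopf algebra $H$ in $\C$.
\end{theorem}

We prove this first, in Section \ref{Sec2}. The idea for (a)$\Rightarrow$(c) is that an equivariant point of $\Spec H$, divided by the universal point, is an invariant point, to which (a) applies. This replaces the Hopf modules and the equivariant Hochschild cohomology of \cite{EMS}.

\subsection{Background around the generic torsor}\label{S1.3}
An embedding of an algebraic group $\G$ in $\mathrm{GL}_n$ gives the familiar versal torsor $\mathrm{GL}_n\to \mathrm{GL}_n/\G$, whose total space is integral even when $\G$ is not reduced. For arbitrary $H$, the role of $\mathrm{GL}_n$ can be played by Takeuchi's free commutative Hopf algebra on the coalgebra $H$ \cite{Tfree}. Aljadeff and Kassel \cite{AK} used it to construct generic Hopf Galois extensions. Kassel and Masuoka \cite[proof of Theorem 3.13]{KM} observed that for commutative $H$ it is itself a cleft extension in the sense of Doi and Takeuchi \cite{DT}. The torsor in Lemma \ref{Lgeneric} is thus known, although we construct it from scratch. What we add is its use to transfer both (a) and (e) to a single field extension.

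The implication (a)$\Rightarrow$(b) goes back, in a non-commutative setting, to Masuoka \cite{M1}. Our proof of (a)$\Leftrightarrow$(d) is a direct form of the cocycle calculation behind \cite[Propositions 2.5 and 2.7]{EMS}.

\subsection{Lifting along nil ideals}\label{S1.4}
Let $\sVec$ be the category of super-vector spaces; in characteristic $2$, odd elements of its algebras are required to have square zero. Let $\Ver$ be the ind-completed Verlinde category, for which $k$ is algebraically closed of characteristic $p\ge5$. A Hopf algebra $H$ in either category has a largest ordinary quotient $\overline H$, obtained by killing the simple subobjects not isomorphic to the unit. An ideal is \emph{bounded nil} if for some $n$, all its simple subobjects $X$ satisfy $X^n=0$.

\begin{theorem}[{\cite[Theorem 1.4]{EMS}}]\label{T3}
Let $H$ be a Hopf algebra and $I$ an ideal of an algebra $R$. Every algebra morphism $H\to R/I$ lifts to $R$ in each of the following cases.
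\begin{itemize}
\item[(1)] $\operatorname{char}k=0$, the category is $\sVec$, and $I$ is nil.
\item[(2)] $\operatorname{char}k=p>0$, the category is $\sVec$ or $\Ver$, $\overline H$ is smooth, and $I$ is bounded nil.
\end{itemize}
\end{theorem}

The proof is in Section \ref{Sec4}. Unlike the other two, it quotes structural results. In particular we retain from \cite{EMS} the reduction to ordinary Hopf algebras by Masuoka's tensor product decompositions \cite{M2,M4}, of which the one for $\Ver$ is cited from a preprint. We then shorten, by flat descent, the Zorn's Lemma argument used in \cite{EMS} for Part 1. In this form it also gives Part 2, for which \cite{EMS} appeals to Takeuchi's lifting theorem \cite[Corollary 1.6]{T}.

\section{Proof of Theorem \ref{T2}}\label{Sec2}

Short exact sequences in $\C$ split, so the tensor product is exact. We write morphisms by means of variables and Sweedler's notation. Every such formula in this section is multilinear, and so denotes a morphism of $\C$, with the symmetry inserted where variables change order.

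Let $\varepsilon$ and $\mathcal S$ denote counits and antipodes. For an algebra $R$, let $\G(R)$ be the group of algebra morphisms $H\to R$ under convolution $*$; the inverse of $f$ is $f^{-1}=f\circ\mathcal S$. Since $H=\mathbf 1\oplus H^+$, every $f\in\G(R/I)$ lifts to a unit-preserving morphism $\phi:H\to R$ of $\C$. When $I^2=0$, we regard $I$ as an $R/I$-module.

The following lemma, which brings a lift back from a larger algebra, serves in all three proofs.

\begin{lemma}\label{Lretract}
Let $R\subset T$ be algebras, $e:T\to R$ an $R$-linear retraction, and $I$ an ideal of $R$ with $I^2=0$. Suppose that algebra morphisms $f:D\to R/I$ and $g:D\to T$ induce the same morphism $D\to T/IT$. Then $g$ maps into $R+IT$, and $e\circ g$ is an algebra morphism lifting $f$.
\end{lemma}

\begin{proof}
The first assertion is clear. Since $e(IT)\subset I$, the morphism $e\circ g$ lifts $f$. Finally, $e(xy)=e(x)e(y)$ holds on $R+IT$: if one factor is in $R$ this is $R$-linearity, and if both are in $IT$ then both sides vanish.
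\end{proof}

For an augmented algebra $D$, the object $S_D^2(D^+)$ is the quotient of $D^+\otimes D^+$ by the relations $a\cdot b=b\cdot a$ and $ab\cdot c=a\cdot bc$, where $a,b,c$ range over $D^+$ and $a\cdot b$ denotes the class of $a\otimes b$.

\begin{lemma}\label{Lmu}
If an augmented algebra $D$ is smooth, then $\mu_D$ is monic.
\end{lemma}

\begin{proof}
By the relations above, $(a,x)(b,y)=(ab,\,a\cdot b)$ is a commutative and associative product on $D^+\oplus S_D^2(D^+)$. Adjoining a unit, we get an algebra which projects onto $D$ with square-zero kernel. The projection has an algebra section, say $a\mapsto(a,\lambda(a))$ on $D^+$. Its multiplicativity reads $\lambda(ab)=a\cdot b$, that is, $\lambda\circ\mu_D=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{Lmu} gives (a)$\Rightarrow$(d). For the rest, let $I\subset R$ be a square-zero ideal, let $f\in\G(R/I)$, and choose $\phi$ as above.

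(d)$\Rightarrow$(a).\
Define $\delta:H\otimes H\to I$ by $\delta(a,b)=\phi(a)\phi(b)-\phi(ab)$. Computing $\phi(a)\phi(b)\phi(c)-\phi(abc)$ in two ways gives
\[
f(a)\delta(b,c)+\delta(a,bc)=\delta(a,b)f(c)+\delta(ab,c).
\]
Put $s(a,b)=\delta(a_{(1)},b_{(1)})f^{-1}(a_{(2)}b_{(2)})$. Convolving the last identity on the right with $f^{-1}(abc)$, we obtain
\[
\varepsilon(a)s(b,c)+s(a,bc)=s(a,b)\varepsilon(c)+s(ab,c).
\]
As $s$ is symmetric, its restriction to $H^+\otimes H^+$ therefore factors through $S^2_H(H^+)$. By (d), $\mu_H$ is a split monomorphism, so there is $\lambda:H^+\to I$ with $s(a,b)=\lambda(ab)$ on $H^+\otimes H^+$. Extend $\lambda$ by $\lambda(1)=0$. Since $s(1,b)=s(a,1)=0$, we have
\[
s(a,b)=\lambda(ab)-\varepsilon(a)\lambda(b)-\lambda(a)\varepsilon(b)
\]
on all of $H\otimes H$. Convolve on the right with $f(ab)$, and put $\nu=\lambda*f:H\to I$. The result is
\[
\delta(a,b)=\nu(ab)-f(a)\nu(b)-\nu(a)f(b),
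\]
which says that the unit-preserving lift $\phi+\nu$ of $f$ is multiplicative.

(a)$\Rightarrow$(c).\
Let $\pi:H\to Q$ be a quotient Hopf algebra, and $(T,\rho)$ a $Q$-comodule algebra with coinvariant subalgebra $T^{\co Q}$. A point $x\in\G(T)$ is colinear if and only if $\rho\circ x=x*\pi$ in $\G(T\otimes Q)$, and it lies in $\G(T^{\co Q})$ if and only if $\rho\circ x=x$. Hence, for any colinear $y\in\G(T)$,
\begin{equation}\label{Ecolin}
x\ \text{is colinear}\iff x*y^{-1}\in\G(T^{\co Q}).
\end{equation}

For a right $Q$-comodule $V$, give $V\otimes H$ the tensor product coaction. Then $(V\otimes H)^{\co Q}\simeq H\,\square_QV$, where $V$ is made a left comodule through the antipode. Indeed, the automorphism $v\otimes h\otimes q\mapsto v_{(0)}\otimes h\otimes\mathcal S(v_{(1)})q$ of $V\otimes H\otimes Q$ turns the pair of arrows defining the first equalizer into the pair defining the second.

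Now suppose that $H$ is coflat over $Q$, that $R$ is a $Q$-comodule algebra, and that $I$ is costable and $f$ is colinear. By coflatness, the algebra morphism
\[
(R\otimes H)^{\co Q}\to(R/I\otimes H)^{\co Q}
\]
is epic, and its kernel is square-zero. Let $\iota$ be the universal point $h\mapsto1\otimes h$, which is colinear. By \eqref{Ecolin} and (a), the point $f*\iota^{-1}$ lifts to some $u\in\G((R\otimes H)^{\co Q})$. Then $g=u*\iota:H\to R\otimes H$ is colinear, and reduces to $h\mapsto f(h)\otimes1$ modulo $I\otimes H$.

Apply Lemma \ref{Lretract} with $T=R\otimes H$ and $e(r\otimes h)=r\phi(h)$. It shows that $g$ maps into $R+I\otimes H$, and that $e\circ g$ is an algebra morphism lifting $f$. This lift is colinear, because $e$ is colinear on each of the two subcomodules: it is the identity on $R$, and $x\otimes h\mapsto xf(h)$ on $I\otimes H$.

(c)$\Rightarrow$(b).\ The functor $H\,\square_H-$ is the forgetful functor, which is exact.

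(b)$\Rightarrow$(a).\ Let $H$ coact trivially on $R$. By \eqref{Ecolin}, the point $f*\iota\in\G(R/I\otimes H)$ is colinear, so it lifts to some $g\in\G(R\otimes H)$. Then $(\id\otimes\varepsilon)\circ g$ lifts $f$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{Sec3}

Here $H$ is an ordinary Hopf algebra over a field $k$ of any characteristic. We use two classical facts about an arbitrary field $E$.
\begin{itemize}
\item[(F1)] A geometrically reduced $E$-algebra stays reduced under every extension of the base field. In characteristic $p$, an $E$-algebra $D$ is geometrically reduced if and only if $E^{1/p}\otimes_ED$ is reduced. See \cite[Tag 030V]{St}.
\item[(F2)] An extension field of $E$ is smooth over $E$ if and only if it is separable, that is, geometrically reduced over $E$. In characteristic zero this is always so. See \cite[Theorem 26.9]{Mat} or \cite[Tag 0322]{St}.
\end{itemize}

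\subsection{The field extension attached to $H$}

\begin{lemma}\label{Lgeneric}
There are fields $k\subset E\subset L$ and an injective $L$-algebra map
\[
L\otimes H\hookrightarrow L\otimes_EL
\]
which makes the target a localization of the source, and under which the product map $L\otimes_EL\to L$ restricts to $\id\otimes\varepsilon$. Here $L$ acts on the left factors.
\end{lemma}

\begin{proof}
Let $P$ be the symmetric algebra of the vector space $H$, and $t:H\to P$ the canonical linear map. For a finite-dimensional subcoalgebra $C\subset H$, let $d_C\in P$ be the determinant of left convolution by $t|_C$ on the free $P$-module $\Hom(C,P)$. It is non-zero, since it becomes $1$ when $t$ is specialized to $\varepsilon$. Let $A$ be the domain obtained from $P$ by inverting all the $d_C$.

As $H$ is the directed union of the $C$, a linear map $H\to R$ into an algebra is convolution-invertible if and only if all its restrictions to the $C$ are, that is, if and only if the induced map $P\to R$ sends every $d_C$ to a unit. Thus $t:H\to A$ is the universal invertible linear map from $H$ to an algebra. Writing $\iota(h)=1\otimes h$, we get a unique algebra map $\rho:A\to A\otimes H$ with $\rho\circ t=t*\iota$. Then $\rho\circ t^{-1}=\iota^{-1}*t^{-1}$; explicitly,
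\[
\rho(t(h))=t(h_{(1)})\otimes h_{(2)},\qquad
\rho(t^{-1}(h))=t^{-1}(h_{(2)})\otimes\mathcal S(h_{(1)}).
\]
The map $\rho$ is a coaction, as it suffices to check the axioms on $t(H)$. Write $\rho(a)=a_{(0)}\otimes a_{(1)}$ and $B=A^{\co H}$. The second formula shows that $a_{(0)}t^{-1}(a_{(1)})\in B$ for all $a\in A$. It follows that the $A$-algebra map
\[
\beta:A\otimes_BA\to A\otimes H,\qquad a'\otimes a\mapsto a'a_{(0)}\otimes a_{(1)}
\]
has the inverse $\gamma(a\otimes h)=a\,t^{-1}(h_{(1)})\otimes t(h_{(2)})$. Indeed, both maps are $A$-linear, and
\begin{align*}
\beta\gamma(1\otimes h)&=t^{-1}(h_{(1)})t(h_{(2)})\otimes h_{(3)}=1\otimes h,\\
\gamma\beta(1\otimes a)&=a_{(0)}t^{-1}(a_{(1)})\otimes t(a_{(2)})
=1\otimes a_{(0)}t^{-1}(a_{(1)})t(a_{(2)})=1\otimes a.
\end{align*}
Note that $(\id\otimes\varepsilon)\circ\beta$ is the product map.

Let $E\subset L$ be the fraction fields of $B\subset A$, and let $A'\subset L$ be the localization of $A$ at $B\setminus\{0\}$. Extending scalars from $A$ to $L$ in $\gamma$, we obtain
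\[
L\otimes H\simeq L\otimes_BA=L\otimes_EA'\longrightarrow L\otimes_EL.
\]
The last arrow is injective because $E$ is a field, and it is a localization because $A'\to L$ is one.
\end{proof}

\subsection{Proof of Parts 1 and 2}

\begin{prop}\label{Ptransfer}
Let $L/E$ be as in Lemma \ref{Lgeneric}.
\begin{itemize}
\item[(1)] $H$ is geometrically reduced over $k$ if and only if $L$ is so over $E$.
\item[(2)] $H$ is smooth over $k$ if and only if $L$ is so over $E$.
\end{itemize}
\end{prop}

\begin{proof}
(1)\ By (F1), both properties can be tested over an algebraic closure $\overline L$ of $L$. The ring $\overline L\otimes_EL$ contains $\overline L\otimes H$ and is a localization of it, so one is reduced if and only if the other is.

(2)\ We show that both properties are equivalent to the smoothness over $L$ of the augmented $L$-algebra $D=L\otimes_EL$.

If $L$ is smooth over $E$, then $D$ is smooth over $L$ by base change. Conversely, suppose that $D$ is smooth over $L$, and let $f:L\to R/I$ be an $E$-algebra map with $I^2=0$. Lift $\id\otimes f$ to $D\to L\otimes_ER$, and restrict to the right factor to get $g:L\to L\otimes_ER$. Choose an $E$-linear retraction $r:L\to E$. By Lemma \ref{Lretract}, $(r\otimes\id)\circ g$ is an $E$-algebra map lifting $f$.

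If $H$ is smooth, then $D$ is smooth over $L$ by base change and localization. For the converse we compare $\mu_H$ with $\mu_D$. By Lemma \ref{Lgeneric}, $D$ is flat over $H$ and $D/H^+D=L$. Hence $D^+=D\otimes_HH^+$ and $\mu_D=D\otimes_H\mu_H$. Moreover $H^+$ annihilates $\Ker\mu_H$, because $az=a\cdot\mu_H(z)$ for $a\in H^+$ and $z\in S_H^2(H^+)$. Therefore
\[
\Ker\mu_D=D\otimes_H\Ker\mu_H=L\otimes\Ker\mu_H.
\]
If $D$ is smooth over $L$, the left side vanishes by Lemma \ref{Lmu}. Then $H$ satisfies (d), and is smooth by Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{Ptransfer} and (F2), Conditions (a) and (e) are equivalent, and both hold in characteristic zero. By Theorem \ref{T2} they are equivalent to each of (b)--(d). In characteristic $p$ we have $z^p=1\otimes F_H(z)$ for $z\in k^{1/p}\otimes H$. So (f) says that $k^{1/p}\otimes H$ is reduced, which is (e) by (F1).
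\end{proof}

\section{Proof of Theorem \ref{T3}}\label{Sec4}

The following results are used in this section only.
\begin{itemize}
\item[(G1)] A Hopf algebra $H$ in $\sVec$ with $\operatorname{char}k\ne2$, or in $\Ver$, is isomorphic as an algebra to $S(W)\otimes\overline H$, where $S(W)$ is the symmetric algebra, formed in the category, of some object $W$. See \cite[Theorem 4.5]{M2} and \cite[Theorem 5.1]{M4}.
\item[(G2)] An ordinary Hopf algebra is faithfully flat over each Hopf subalgebra \cite[Section 14.1]{Wa}.
\item[(G3)] For an algebra over a ring, each of the following properties descends along faithfully flat base change: finitely presented; finitely presented and smooth; finitely generated projective as a module. See \cite[Tag 02YJ]{St}.
\item[(G4)] In characteristic $p$, a finite-type ordinary Hopf algebra $Q$ with $x^p=0$ for all $x\in Q^+$ has the form $k[z_1,\dots,z_n]/(z_1^p,\dots,z_n^p)$ as an algebra \cite[Section 11.4]{Wa}. By counting dimensions, any elements of $Q^+$ giving a basis of $Q^+/(Q^+)^2$ may serve as the $z_i$.
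\end{itemize}

\subsection{Reduction to a finitely generated extension}
Suppose that (G1) applies. An algebra morphism $S(W)\to R/I$ lifts, since its restriction to $W$ does. An algebra morphism $\overline H\to R/I$ maps into $R_0/I_0$, where the subscript denotes the isotypic component of the unit object. So we may replace $H,R,I$ by $\overline H,R_0,I_0$. In the remaining case, $\sVec$ in characteristic $2$, the algebras are already commutative in the ordinary sense.

We may thus work with ordinary algebras carrying a $\mathbb Z/2$-grading, which is trivial unless $p=2$, such that the odd elements of $H$ and $R$ have square zero. Maps, ideals and subalgebras will be graded. In characteristic $p$, by lifting successively through the ideals generated by the $p^i$-th powers of the elements of $I$, we may assume that $x^p=0$ for all $x\in I$. Finally, replacing $R$ by $R\times_{R/I}H$, we are to find an algebra section of a surjection $\varpi:R\to H$ with kernel $I$.

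Consider the pairs $(J,\sigma)$, where $J$ is a Hopf subalgebra of $H$ and $\sigma:J\to R$ is an algebra map lifting the inclusion. In characteristic zero we start with $J=k$. In characteristic $p$, the Frobenius map $F_R$ kills $I$ and the odd elements, so it factors through a map $k^{1/p}\otimes\overline H\to R$. The composite of this map with $R\to\overline H$ is $F_{\overline H}$, which is injective by Theorem \ref{T1}. Hence $\varpi$ maps $\operatorname{Im}F_R$ isomorphically onto the Hopf subalgebra $\operatorname{Im}F_H$, and we start with the inverse isomorphism.

By Zorn's Lemma, the starting pair extends to a maximal pair $(J,\sigma)$. Suppose $J\ne H$, and choose a Hopf subalgebra $K\supsetneq J$ which is finitely generated as a $J$-algebra. Replace $R$ by $\varpi^{-1}(K)$, viewed as a $J$-algebra through $\sigma$. We shall construct a $J$-algebra section of $R\to K$, contradicting maximality.

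The Hopf algebra $Q=K/J^+K$ is of finite type, and represents the kernel of $\Spec K\to\Spec J$. Two points of $\Spec K$ have the same image exactly when they differ by a point of this kernel, whence
\begin{equation}\label{Ekernel}
K\otimes_JK\simeq K\otimes Q
\end{equation}
as $K$-algebras. By (G2) and (G3), $K$ is finitely presented over $J$. Take a finite homogeneous presentation, and lift its generators to $R$. The values of the relations generate a nilpotent ideal $N\subset I$, and we obtain a $J$-algebra map
\[
g:K\to R/N
\]
lifting $\id_K$. It remains to lift $g$ to $R$.

\subsection{Proof of Part 1}
By Theorem \ref{T1}, $Q$ is smooth. Hence $K$ is smooth over $J$ by \eqref{Ekernel}, (G2) and (G3), and $g$ lifts. \qed

\subsection{Proof of Part 2}
By the choice of the starting pair, the $p$-th powers of $K$ lie in $J$, and those of $R$ lie in $\sigma(J)$. So (G4) applies to $Q$, and \eqref{Ekernel} becomes
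\[
K\otimes_JK=K[z_1,\dots,z_n]/(z_1^p,\dots,z_n^p)
\]
with homogeneous $z_i$. By (G2) and (G3), $K$ is a faithful, finitely generated projective $J$-module. There is consequently a $J$-linear retraction $r:K\to J$, which we replace by its degree-preserving part.

Let $T=K\otimes_JR$. The $p$-th powers of $T$ lie in $K\otimes1$, on which $\id\otimes\varpi:T\to K\otimes_JK$ is injective. Choose $w_i\in T$, of the same degree as $z_i$, lifting $(\id\otimes g)(z_i)$. Since $\id\otimes\varpi$ sends $w_i^p$ to $z_i^p=0$, we have $w_i^p=0$. Thus $z_i\mapsto w_i$ defines a $K$-algebra map $K\otimes_JK\to T$ lifting $\id\otimes g$. Restrict it to the right factor, and apply Lemma \ref{Lretract} modulo $N^2$ with $e=r\otimes\id$. This gives a $J$-algebra map $K\to R/N^2$ lifting $g$. As $N$ is nilpotent, finitely many repetitions lift $g$ to $R$. \qed

\end{document}
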